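\documentclass[oneside,openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\renewcommand{\thesection}{\thechapter.\arabic{section}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\seg}[1]{\langle #1\rangle}

\begin{document}
\frontmatter
\title{The Fiberwise Reidemeister Trace and Fixed Points, without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}
Consider a bundle of compact manifolds whose fiber dimension exceeds the
dimension of the base by at least three. By a theorem of Klein--Williams
and Ponto, the fixed points of a fiberwise endomorphism can be removed by
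a fiberwise homotopy exactly when its fiberwise Reidemeister trace
vanishes.

We give a short proof that uses neither duality nor transversality. One
explicit map of spaces carries the trace to the Euler class of a section
problem, and the Freudenthal suspension theorem then solves that problem.
The fibers may be topological manifolds and may have boundary.

\chapter*{Introduction}

A map with nonzero Lefschetz number has a fixed point, but a map with
Lefschetz number zero may have fixed points that no homotopy removes. The
Reidemeister trace repairs this defect by recording the index of each
fixed point class separately. The resulting theorem goes back to Wecken
\cite{Wecken}.

\begin{introthm}\label{A}
An endomorphism of a compact manifold of dimension at least three is
homotopic to a fixed point free map if and only if its Reidemeister trace
vanishes.
\end{introthm}

For an endomorphism $f$ of a bundle $M\to B$, the trace becomes a
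fiberwise stable homotopy class $R_B(f)$. This class was introduced by
Crabb and James \cite[II.6]{CJ}. Ponto \cite{Ponto} exhibited it as a trace
in a bicategory and identified it with an obstruction of Klein and
Williams \cite{KW}. The outcome is Theorem E of \cite{Ponto}, which is the
theorem we prove here.

\begin{introthm}\label{B}
Let $B$ be a CW complex of dimension $d$, and let $p\colon M\to B$ be a
fiber bundle whose fiber $F$ is a compact manifold of dimension
$m\geq d+3$. For a map $f\colon M\to M$ over $B$, the class $R_B(f)$
vanishes if and only if $f$ is homotopic over $B$ to a fixed point free
map.
\end{introthm}

Here $B$ need not be compact, $F$ may have boundary, and neither $F$ nor
the bundle needs a smooth structure. Theorem \ref{A}, which contains
Theorem D of \cite{Ponto}, is the case where $B$ is a point.

There are two established approaches. The homotopical approach of
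\cite{KW} and \cite[Chapters 7 and 8]{Ponto} has five steps.
\begin{enumerate}
\item Removing the fixed points is rephrased as finding a section of a
fibration $E\to M$, following Fadell and Husseini \cite{FH}.
\item The Blakers--Massey and Freudenthal theorems show that the stable
cohomotopy Euler class of $E$ is the only obstruction. This idea goes back
to Becker \cite{Becker} and Larmore \cite{Larmore}.
\item A tubular neighborhood of the diagonal identifies the fiberwise
suspension of $E$ with a family of Thom spaces over path spaces.
\item Poincar\'e duality with coefficients in parametrized spectra turns
the Euler class into a class over $B$. In \cite{Ponto} this is fiberwise
Costenoble--Waner duality, taken from \cite{MS}.
\item The tangent and normal bundles are cancelled, and the Euler class is
followed through these isomorphisms and recognized as the trace.
\end{enumerate}
See \cite{Crabb} for an account of coincidence theory by means of
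fiberwise Euler classes. The geometric approach, in the tradition of
Hatcher and Quinn \cite{HQ}, is carried out for smooth bundles over closed
manifolds in \cite{GK, Sun}. One makes the fixed point set a manifold,
embeds a null bordism, destabilizes its normal data, and builds the
homotopy around it. A Pontryagin--Thom argument is then needed to compare
the bordism invariant with the trace.

We keep the first two steps of the homotopical approach and dispense with
the other three. Those steps construct an isomorphism between two groups.
The theorem only needs a map that takes the trace to the Euler class, and
such a map can be written down. The trace takes values in the space of
paths $\gamma$ from $f(y)$ to $y$. If $x$ is near $y$, then $\gamma$ gives
a way to move $f(x)$ to $y$, and this avoids $x$ unless $x=y$. With the
distance from $x$ to $y$ as a suspension coordinate, $\gamma$ therefore
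determines a point in the suspension of the fiber $E_x$. Sliding $y$ to
$x$ shows that this takes the trace to the Euler class. That is
Proposition \ref{key}, and its proof consists of explicit homotopies.

This replacement for steps (3)--(5) is the contribution of the paper. The
map is a collapse of the kind used in scanning arguments \cite{McDuff},
and the homotopies are in the spirit of Dold and Puppe's explicit
treatment of duality \cite{DP}. The formula for the trace and steps (1)
and (2) are known, and we include proofs of what we need from them. The
longer proofs give more than Theorem \ref{B}: they compute the group
containing the Euler class, and they treat general intersection problems.
We do neither.

In Chapter \ref{ch1} we recall the trace and prove that it is an
obstruction. Chapter \ref{ch2} contains the map to the Euler class. In
Chapter \ref{ch3} we construct the section and deduce both theorems.

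\mainmatter

\chapter{A review of the fiberwise Reidemeister trace}\label{ch1}

This chapter fixes notation and proves the easy half of Theorem \ref{B}.

Spaces are compactly generated, $I=[0,1]$, and $S^n=\R^n\cup\{\infty\}$ is
based at $\infty$. The path $\alpha*\beta$ is $\alpha$ followed by
$\beta$. For a space $X$ over $A$ we write $X_a$ for the fiber over $a$
and $X_+$ for $X\amalg A$. If $X$ has a base section, $S^n\wedge X$ is the
fiberwise smash product. Homotopies between maps of such spaces are
fiberwise and preserve base sections. Throughout, $p$ and $f$ are as in
Theorem \ref{B}. The inequality $m\geq d+3$ is not used before Chapter
\ref{ch3}.

\section{The trace as a map of spaces}

The definition starts from a presentation of $M$ as a fiberwise Euclidean
neighborhood retract, as in \cite{Dold2}.

\begin{lemma}\label{embed}
There are a closed embedding $M\subset B\times\R^n$ over $B$, an open
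neighborhood $U$ of $M$, and a retraction $r\colon U\to M$ over $B$, such
that $U$ contains
\[D=\{(b,v)\mid \operatorname{dist}(v,M_b)\leq 1\}.\]
\end{lemma}

\begin{proof}
Embed $F$ in $\R^l$ as a neighborhood retract \cite[A.9]{Hatcher}. Since
$B$ is paracompact and finite dimensional, it has a finite open cover by
sets $V_i$ with trivializations
$(p,\tau_i)\colon p^{-1}V_i\cong V_i\times F$. Choose
$\lambda_i\colon B\to I$ supported in $V_i$ with $\max_i\lambda_i=1$. Then
$(p,\lambda_1\tau_1,\dots,\lambda_k\tau_k)$ is a closed embedding.

By the Tietze theorem $\tau_i$ extends to a map from a neighborhood of
$p^{-1}V_i$ in $V_i\times\R^n$ to $F$. This gives a fiberwise retraction
$r_i$ of that neighborhood onto $p^{-1}V_i$. The maps
$v\mapsto v+\lambda_i(b)(r_i(v)-v)$ are defined near $M$ and fix $M$, and
over each $b$ one of them has values in $M$. Let $r$ be their composite.
As $F$ is compact, rescaling $\R^n$ by a positive function on $B$ arranges
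that $D\subset U$.
\end{proof}

We fix such data; the proofs apply to any choice. We omit the $B$
coordinate from formulas. For $z\in M_b$ and $|v-z|\leq1$, define
\[\seg{z,v}(s)=r\bigl((1-s)z+sv\bigr).\]
This is a path in $M_b$ from $z$ to $r(v)$. Define
$\kappa\colon S^n\to S^n$ by $\kappa(u)=u/(1-|u|)$ for $|u|<1$ and
$\kappa(u)=\infty$ otherwise. It is based homotopic to the identity.
Finally, let
\[\Lambda=\Lambda^f_BM=\{\gamma\in M^I\mid p\gamma\text{ is constant and }
\gamma(0)=f(\gamma(1))\},\]
regarded as a space over $B$.

\begin{definition}\label{trace}
Define $R\colon B\times S^n\to S^n\wedge\Lambda_+$ by
\[R(v)=\kappa\bigl(v-f(y)\bigr)\wedge\seg{f(y),v},\qquad y=r(v),\]
if $v\in U$ and $|v-f(y)|\leq1$, and by the base section otherwise. The
\emph{fiberwise Reidemeister trace} $R_B(f)$ is the fiberwise stable
homotopy class of $R$. Thus $R_B(f)=0$ means that $\id_{S^k}\wedge R$ is
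null homotopic for some $k$.
\end{definition}

The inequality in the definition forces $v$ to lie in $D$, which is closed
in $B\times S^n$. So the formula is used on a closed set. Since $U$ is
open, equality holds on the frontier of that set, and there the formula
gives the base point. Hence $R$ is continuous. The same argument applies
whenever we extend a formula by the base section below.

\begin{rmk}
Definition \ref{trace} is the composite that defines the trace in
\cite[6.2, 8.1]{Ponto}, written in coordinates. For a smooth bundle take
$r$ to be the projection of a tubular neighborhood. The coevaluation is
the collapse onto that neighborhood, labelled by the constant path at
$y=r(v)$. The map $f$ changes the label to $z=f(y)$. The evaluation sends
$(v,z)$ to $\kappa(v-z)$ together with a short path from $z$ to $r(v)$.
The composite is $R$. Our form of the formula is taken from Malkiewich
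\cite[Corollary 7.7.11]{Malk}, who obtains it for bundles with compact ENR
base and fiber. The duality theorem says that this coevaluation and
evaluation satisfy the triangle identities. We will not use that fact.
\end{rmk}

\section{The trace as an obstruction}

\begin{prop}\label{easy}
If $f$ is homotopic over $B$ to a fixed point free map, then $R$ is null
homotopic.
\end{prop}

\begin{proof}
Let $f_t$ be such a homotopy, with $f_0=f$. For $v\in U$ put $y=r(v)$ and
$\beta_t(s)=f_{st}(y)$. Define
\[R_t(v)=\kappa\bigl(v-f_t(y)\bigr)\wedge
\bigl(\beta_t*\seg{f_t(y),v}\bigr)\]
where $|v-f_t(y)|\leq1$, and extend by the base section. The map $R_0$ is
homotopic to $R$ by reparametrizing paths.

If $v=f_1(y)$, then $v\in M$, so $y=v$ is a fixed point of $f_1$. Hence
$v-f_1(y)$ is never zero. Since $D\to B$ is proper, there is a continuous
$\epsilon\colon B\to(0,1]$ with $|v-f_1(y)|\geq\epsilon(b)$ on $D_b$.
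Multiplying the argument of $\kappa$ in $R_1$ by $\epsilon(b)^{-s}$, for
$s\in I$, deforms $R_1$ to the base section.
\end{proof}

\chapter{The Reidemeister trace and the Euler class}\label{ch2}

We now describe the section problem and show that its Euler class is an
image of the trace. The only property of $M$ used in this chapter is
Lemma \ref{embed}.

\section{Fixed points and sections}

For a space $E$ over $X$, the unreduced fiberwise suspension is
\[S_XE=X\times\{0\}\cup E\times I\cup X\times\{1\}.\]
We write its points as $[\alpha,t]$. The two ends are sections $\sigma_0$
and $\sigma_1$, and we take $\sigma_1$ as the base section.

\begin{definition}
For $q\geq0$, the \emph{Euler map} of $E$ is
\[e_q\colon X\times S^q\to S^q\wedge S_XE,\qquad
e_q(x,v)=v\wedge\sigma_0(x).\]
Its fiberwise stable homotopy class is the \emph{stable cohomotopy Euler
class} of $E$.
\end{definition}

In our application $X=M$. For $x\in M_b$, let $P_x$ be the space of paths
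in $M_b$ that start at $f(x)$, and let
\[E_x=\{\alpha\in P_x\mid\alpha(1)\neq x\}.\]
These are the fibers of spaces $E\subset P\subset M\times M^I$ over $M$. A
section of $E\to M$ is precisely a homotopy over $B$ from $f$ to a fixed
point free map.

\section{The Euler class as an image of the trace}

Choose a continuous $\phi\colon[0,\infty)\to I$ that is $0$ on $[0,1/2]$
and $1$ on $[1,\infty)$. For $t\in I$ define $\theta_t\colon P\to S_ME$ by
\[\theta_t(\alpha)=\bigl[\alpha,\;t\,\phi(|\alpha(1)-x|)\bigr],
\qquad\alpha\in P_x.\]
When $|\alpha(1)-x|\leq1/2$ this means $\sigma_0(x)$, and when
$|\alpha(1)-x|\geq1/2$ the path lies in $E_x$. So $\theta_t(\alpha)$ is
defined and continuous in $(x,\alpha,t)$. Note that
$\theta_0(\alpha)=\sigma_0(x)$, and that $\theta_1(\alpha)$ is the base
point if $|\alpha(1)-x|\geq1$.

\begin{definition}
Define $\rho\colon(M\times_B\Lambda)_+\to S_ME$, a based map over $M$, by
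\[\rho(x,\gamma)=\theta_1\bigl(f\seg{x,y}*\gamma\bigr),\qquad
y=\gamma(1),\]
if $|x-y|\leq1$, and by the base section otherwise.
\end{definition}

The path $f\seg{x,y}*\gamma$ runs from $f(x)$ through $f(y)$ to $y$. It
lies in $P_x$, and the formula gives the base point when $|x-y|=1$. So
$\rho$ is continuous.

\begin{prop}\label{key}
The composite
\[M\times S^n\xrightarrow{\ p^*R\ }S^n\wedge(M\times_B\Lambda)_+
\xrightarrow{\ \id\wedge\rho\ }S^n\wedge S_ME\]
is homotopic to $e_n$. In particular, if $R_B(f)=0$, then $e_q$ is null
homotopic for some $q$.
\end{prop}

\begin{proof}
Let $x\in M_b$ and $v\in U_b$, and put $y=r(v)$. If $|x-y|\leq1$, put
\[w_t=(1-t)x+ty,\qquad y_t=r(w_t),\]
so that $y_0=x$ and $y_1=y$. Where $|x-y|\leq1$ and $|v-f(y_t)|\leq1$,
define
\[H_t(x,v)=\kappa\bigl(v-f(y_t)\bigr)\wedge
\theta_1\bigl(f\seg{x,w_t}*\seg{f(y_t),v}\bigr).\]
The path here runs from $f(x)$ through $f(y_t)$ to $y$. The first factor
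is the base point when $|v-f(y_t)|=1$, and the second is the base point
when $|x-y|=1$. So $H$ extends continuously by the base section to
$M\times S^n\times I$. The map $H_1$ is the composite in the statement.

Next, where $|v-f(x)|\leq1$, define
\[K_t(x,v)=\kappa\bigl(v-f(x)\bigr)\wedge
\theta_t\bigl(f\seg{x,x}*\seg{f(x),v}\bigr),\]
and extend by the base section. Then $K_1=H_0$. Indeed, the formulas agree
when $|x-y|\leq1$, and both maps give the base point when $|x-y|\geq1$.

Finally, $K_0(x,v)=\kappa(v-f(x))\wedge\sigma_0(x)$ for every $v\in S^n$.
The homotopy $\kappa(v-tf(x))\wedge\sigma_0(x)$ and a homotopy from
$\kappa$ to the identity connect $K_0$ with $e_n$.

For the last statement, smash with $S^k$ and take $q=k+n$.
\end{proof}

\chapter{Removing fixed points}\label{ch3}

It remains to pass from a null homotopy of the Euler map to a section.
This step is classical; compare \cite[Section 3]{KW}. We prove it from the
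following textbook results.

\begin{itemize}
\item \emph{The Freudenthal theorem} \cite[4.24]{Hatcher}. If $Y$ is a
$c$-connected based CW complex, then $Y\to\Omega^k\Sigma^kY$ is an
isomorphism on $\pi_i$ for $i\leq2c$ and is onto for $i=2c+1$.
\item A map to a paracompact space that is locally a Hurewicz fibration is
a Hurewicz fibration \cite[7.4]{May}.
\item The boundary of a compact topological manifold has a collar
\cite[3.42]{Hatcher}.
\end{itemize}

\section{Sections from null homotopies}

\begin{lemma}\label{freud}
Let $E\to X$ be locally trivial with $c$-connected fibers, where $c\geq1$
and $X$ is paracompact. A null homotopy $h$ of the Euler map $e_q$
determines a Hurewicz fibration $G\to X$ with $2c$-connected fibers and a
map $G\to E$ over $X$. The construction is natural in $(E,h)$ and commutes
with restriction to closed subsets of $X$.
\end{lemma}

\begin{proof}
For a space $Y$, let $N(Y)$ be the space of based null homotopies of
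$e_q\colon S^q\to S^q\wedge SY$. Each point of $Y$ gives such a null
homotopy:
\[j\colon Y\to N(Y),\qquad j(\alpha)_t(v)=v\wedge[\alpha,t].\]
We claim that the homotopy fibers of $j$ are $2c$-connected if $Y$ is
$c$-connected. The functor $N$ preserves weak equivalences, so we may
assume that $Y$ is a CW complex based at a vertex. Collapsing the meridian
through that vertex is a based homotopy equivalence $SY\to\Sigma Y$, and
it takes $e_q$ to the constant map. It therefore induces an equivalence
$N(Y)\to\Omega^{q+1}\Sigma^{q+1}Y$. The composite with $j$ is the map in
the Freudenthal theorem, and the claim follows.

Let $G_x$ be the space of pairs consisting of a point $\alpha\in E_x$ and
a path in $N(E_x)$ from $j(\alpha)$ to $h_x$. Over an open set $V$ on
which $E\cong V\times Y$, the null homotopy $h$ is a map $V\to N(Y)$, and
$G$ is the pullback along $h$ of the mapping path fibration of $j$. So
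$G\to X$ is a Hurewicz fibration, and its fibers are homotopy fibers of
$j$. The map $G\to E$ forgets the path.
\end{proof}

For a bundle of manifolds $X\to B$, let $\partial X$ be the union of the
boundaries of the fibers.

\begin{lemma}\label{extend}
Let $X\to B$ be a bundle of compact $k$-manifolds, and let $G\to X$ be a
Hurewicz fibration with $(k+d-1)$-connected fibers. Then every section of
$G$ over $\partial X$ extends over $X$.
\end{lemma}

\begin{proof}
We induct over the skeleta of $B$. The pullback of $X$ to a closed cell is
a compact manifold $Z$ of dimension at most $k+d$, and we must extend a
section from $\partial Z$ to $Z$. If $Z$ is triangulated, this can be done
one simplex at a time.

In general, first extend over a collar by lifting a homotopy. Then cover
the rest of $Z$ by finitely many coordinate cubes $C$, each in the
interior of a larger cube $C'$, and treat them in turn. Suppose the
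section is defined on an open neighborhood $O$ of a closed set $A$. Choose
a closed neighborhood $A'\subset O$ of $A$, and subdivide $C'$ so finely
that the small cubes meeting $A'$ lie in $O$. Keep the section on $A'$ and
on these cubes, and extend it over the other cells of $C'$. It is now
defined on a neighborhood of $A\cup C$.
\end{proof}

\section{The proof of Theorem \ref{B}}

We return to the space $E\to M$ of Chapter \ref{ch2}. If $F$ has boundary
we enlarge it slightly. Attach an external collar to form
\[W=M\cup_{\partial M}\bigl(\partial M\times[0,\infty)\bigr),\]
a bundle of $m$-manifolds without boundary. For $x\in M_b$, let $E'_x$ be
the space of paths in $W_b$ from $f(x)$ to a point of $W_b-\{x\}$. For
$x\in\partial M_b$, let $E''_x\subset E'_x$ consist of the paths that end
in $M_b-\{x\}$. We have spaces $E'\to M$ and $E''\to\partial M$, with
\[E\subset E',\qquad
E|_{\partial M}\subset E''\subset E'|_{\partial M}.\]
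If $F$ is closed, then $E'=E$ and $E''$ is empty.

\begin{lemma}\label{bundle}
The maps $E'\to M$ and $E''\to\partial M$ are locally trivial, and their
fibers are $(m-2)$-connected.
\end{lemma}

\begin{proof}
The space $E'_x$ is a homotopy fiber of $W_b-\{x\}\to W_b$. Up to homotopy
this inclusion attaches one $m$-cell, so $E'_x$ is $(m-2)$-connected. For
$x\in\partial M_b$, a collar shows that $M_b-\{x\}\to W_b$ is a homotopy
equivalence, so $E''_x$ is contractible.

For local triviality we use the method of Fadell and Neuwirth \cite{FN}.
In a chart $\R^m$ centered at a point $a_0$ of a manifold, put
\[g^a_s(w)=w+s\max(0,1-|w|)\,a,\qquad |a|<1,\ s\in I.\]
The added term is a contraction supported in the unit ball. So $g^a_s$
extends by the identity to a homeomorphism of the manifold, and both it
and its inverse are continuous in $(a,s)$. Also $g^a_0=\id$ and
$g^a_1(a_0)=a$.

Now fix $x_0\in M$ and trivialize $M$, and hence $W$, near $p(x_0)$. Use
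charts of the fiber of $W$ centered at $x_0$ and at $f(x_0)$ to define
$g^x_s$ and $g^{f(x)}_s$ for $x$ near $x_0$. Then
\[\alpha\longmapsto\Bigl(s\mapsto g^x_s\,g^{f(x)}_{1-s}(\alpha(s))\Bigr)\]
carries $E'_{x_0}$ homeomorphically onto $E'_x$, and this trivializes
$E'$. If $x_0\in\partial M$, choose the first chart so that $F$ meets it
in a half space. For $x\in\partial M$ the maps $g^x_s$ then preserve $F$,
so the same formula trivializes $E''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
One implication is Proposition \ref{easy}. For the other, suppose
$R_B(f)=0$. By Proposition \ref{key}, some Euler map of $E$ has a null
homotopy.

Assume first that $F$ is closed. Lemmas \ref{bundle} and \ref{freud} give
a fibration $G\to M$ with $(2m-4)$-connected fibers and a map $G\to E$.
The hypothesis $m\geq d+3$ says that $2m-4\geq m+d-1$. So $G$ has a
section by Lemma \ref{extend}. Its image in $E$ is a homotopy over $B$
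from $f$ to a fixed point free map.

In general, the null homotopy induces compatible null homotopies for $E'$
and $E''$. We obtain fibrations $G'\to M$ and $G''\to\partial M$ with
$(2m-4)$-connected fibers, and a map $G''\to G'|_{\partial M}$. By Lemma
\ref{extend}, $G''$ has a section, and its image extends to a section of
$G'$. This gives a homotopy $f_t\colon M\to W$ over $B$ with $f_0=f$,
with $f_1(x)\neq x$ for all $x$, and with $f_1(\partial M)\subset M$.

Let $\pi\colon W\to M$ collapse the external collar. If
$x\notin\partial M$, then $\pi^{-1}(x)=\{x\}$, and if $x\in\partial M$,
then $\pi f_1(x)=f_1(x)$. In both cases $\pi f_1(x)\neq x$. So $\pi f_t$
is the required homotopy.
\end{proof}

\begin{rmk}
The theorem also holds if $B$ is an ENR of dimension $d$, for example a
topological manifold. Chapter \ref{ch1} is unchanged. There are a
$d$-dimensional complex $K$ and maps $a\colon B\to K$ and
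$c\colon K\to B$ with $ca\simeq\id$. If $R_B(f)=0$, then
$R_K(c^*f)=c^*R_B(f)=0$, so the fixed points of $c^*f$, and hence of
$a^*c^*f$, can be removed. Since bundles over $B\times I$ are pulled back
from $B$, there is an isomorphism $a^*c^*M\cong M$ under which $a^*c^*f$
is homotopic to $f$ over $B$.
\end{rmk}

\section{The proof of Theorem \ref{A}}

Let $B$ be a point. Two fixed points lie in the same \emph{fixed point
class} if they are joined by a path $\alpha$ that is homotopic to
$f\alpha$ relative to its endpoints. Such a path and homotopy amount to a
path in $\Lambda$ between the two constant paths. So the fixed point
classes inject into $\pi_0\Lambda$. The classical Reidemeister trace is
\[\sum_C i(C)\,[C]\in\mathbb{Z}[\pi_0\Lambda],\]
where $C$ runs over the fixed point classes and $i(C)$ is the fixed point
index. By definition \cite[VII.5]{Dold1}, $i(C)$ is the degree over $0$ of
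$v\mapsto v-f(r(v))$ on a neighborhood of $C$ in $\R^n$ containing no
other fixed points.

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B}, it is enough to show that the Hurewicz isomorphism
$\pi_0^s(\Lambda_+)\cong\mathbb{Z}[\pi_0\Lambda]$ takes the class of $R$
to this sum.

The space $\Lambda$ is locally path connected, so each path component $L$
is open. The coefficient of $L$ is the degree of the self-map of $S^n$
that equals $\kappa(v-f(r(v)))$ on the open set
\[V_L=\{v\in U\mid |v-f(r(v))|<1\text{ and }\seg{f(r(v)),v}\in L\}\]
and equals $\infty$ elsewhere. The preimage of $0$ under this map is the
set of fixed points whose constant paths lie in $L$. If this set is empty,
the degree is zero. Otherwise it is a single fixed point class $C$, and
the degree is $i(C)$.
\end{proof}

\backmatter

\end{document}
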